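\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaa}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The invariant density of states]
{The invariant density of states by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burns, Guillemin and Wang that the
$G$-invariant density of states of a K\"ahler manifold has a complete
asymptotic expansion. The proof evaluates one double integral in both orders
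and integrates it by parts. It assumes no asymptotic expansion on the
quotient, and its main analytic input is H\"ormander's $L^2$ estimate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Let $(M,\omega)$ be a connected K\"ahler manifold of complex dimension $d$,
not necessarily compact, and let $\LL$ be a Hermitian holomorphic line bundle
which pre-quantizes it. Thus $\omega=-\sqrt{-1}\,\partial\dbar\log|e|^2$ for
every local holomorphic frame $e$. Let a compact connected Lie group $G$ of
dimension $m$ act on $M$ and $\LL$, preserving these structures. We assume
that the action extends holomorphically to the complexification $G_\CC$, that
its moment map $\Phi$ is proper, and that $G$ acts freely on the nonempty set
$Z=\Phi^{-1}(0)$. Then $M_{red}=Z/G$ is a compact K\"ahler manifold of
dimension $n=d-m$, with pre-quantum bundle $\LL_{red}$ and Liouville form
$\mu_{red}=\omega_{red}^n/n!$. It is also the quotient of the open set
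$M_{st}=G_\CC\cdot Z$ by $G_\CC$. If $\pi:M_{st}\to M_{red}$ is the
projection, the \emph{stability function} $\psi$ of Burns, Guillemin and Wang
\cite{BGW} is defined by
\begin{equation}
\label{eqn:psi}
|\pi^*s|^2=e^{N\psi}\,\pi^*|s|^2
\qquad\text{for all sections $s$ of $\LL_{red}^N$.}
\end{equation}

Fix a smooth $G$-invariant volume form $\mu$ on $M$, for instance
$\omega^d/d!$. Let $\pi_N^G$ be the orthogonal projection of $L^2(\LL^N,\mu)$
onto the space $\Gamma_{hol}(\LL^N)^G$ of invariant holomorphic sections. For
this to make sense those sections have to be square integrable when $N$ is
large. As we check in \S\ref{sec:2.3}, this is equivalent to the condition
\begin{equation}
\label{eqn:int}
e^{N_0\psi}\in L^1(M_{st},\mu)\quad\text{for some }N_0>0,
\end{equation}
which is automatic for compact $M$ and is assumed in \cite[\S4.3]{BGW}. We
assume it too. The \emph{invariant density of states} is the measure
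\[
\mu_N^G(f)=\tr(\pi_N^GM_f\pi_N^G),
\]
where $M_f$ is multiplication by $f$. Applying the same definition to
$M_{red}$, the trivial group and any smooth volume form $\nu$ on $M_{red}$,
one gets the downstairs density of states $\mu_N^{red}$. Our purpose is to
give a simple proof of the following result, which contains
\cite[Theorem 5.5]{BGW}.

\begin{theorem}
\label{thm:main}
Let $f$ be a bounded smooth $G$-invariant function on $M$, and let $f_0$ be
the function on $M_{red}$ induced by $f|_Z$. As $N\to\infty$,
\begin{equation}
\label{eqn:main}
\mu_N^G(f)\sim\sum_{j=0}^\infty a_j^G(f)\,N^{n-j},
\qquad
a_j^G(f)=\frac1{(2\pi)^n}\int_{M_{red}}(P_jf)\,\mu_{red}.
\end{equation}
Here $P_0f=f_0$, and $P_j:C^\infty(M)^G\to C^\infty(M_{red})$ is an explicit
differential operator of order at most $2j$ followed by restriction to $Z$.
Moreover, if $a_j^{red}$ are the coefficients of $\mu_N^{red}$, there are
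explicit operators $R_j$ of the same kind, with $R_0f=f_0$, such that
\begin{equation}
\label{eqn:updown}
a_j^G(f)=\sum_{i=0}^j a_i^{red}(R_{j-i}f).
\end{equation}
In particular $a_0^G(f)=a_0^{red}(f_0)$.
\end{theorem}

Two points of notation need comment. In \cite{BGW} the leading power is written
$N^{n-1}$; the case $f=1$, $M$ compact, shows by Riemann--Roch that it should
be read as $N^n$. Also, the leading coefficient appears there as
$a^{red}(f_0V)$, with $V$ the volume of the orbits in $Z$. In the proof given
there the downstairs basis is orthonormal for $\nu=V\mu_{red}$ while the
density is integrated against $\mu_{red}$, so this is our $a_0^{red}(f_0)$.

For trivial $G$ the expansion \eqref{eqn:main} is due to Boutet de Monvel and
Guillemin \cite{BoG}, and its pointwise form to Catlin \cite{Cat} and Zelditch
\cite{Zel}. For compact $M$ it follows from the finer results of Ma and Zhang
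\cite{MaZ} on invariant Bergman kernels; see also Paoletti \cite{Pao} and, for
tori, Charles \cite{Cha}. The argument of \cite{BGW} applies Laplace's method
to $e^{N\psi}$ along the fibers of $\pi$ and then quotes \cite{BoG}. It treats
the inner products upstairs and downstairs as proportional to all orders, which
Laplace's method gives only to leading order. To complete it one needs the
calculus of Toeplitz operators, or a Bergman kernel expansion that is uniform
in the volume form. Direct proofs of the Bergman kernel expansion are given in
\cite{BBS}, \cite{HKSX} and \cite{HiS}. Each of them constructs an approximate
kernel to all orders, by almost holomorphic extension or by perturbing the
Bargmann kernel, and then compares it with the true one.

We work with the true kernel throughout. In a small chart of $M_{red}$ the
weight $\varphi$ of $\LL_{red}$ can be made convex. Let $K(x,z)$ be the
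reproducing kernel of the invariant sections, read in this chart, and consider
\[
\Lambda_N(a)=\iint a(x,y)\,K(x,z)\,e^{NS}\,\mu_{red}(x)\,\mu(y),
\qquad
S=\partial\varphi(x)\cdot(z-x)-\varphi(z)+\psi(y),
\]
where $y\in M_{st}$, $z=\pi(y)$, and a cutoff is understood. Modulo
$O(N^{-\infty})$, three things are true.
\begin{enumerate}
\item If $a=g(x)$, integrating first in $y$ gives
$\Lambda_N(g)=\int g\,\mu_{red}$.
\item If $a=f(y)$, integrating first in $x$ gives
$\Lambda_N(f)=(2\pi/N)^n\mu_N^G(f)$.
\item Any invariant $a$ can be replaced by its restriction to the set
$\{z=x,\ y\in Z\}$, which is a function of $x$, at the cost of a term
$N^{-1}\Lambda_N(Da)$.
\end{enumerate}
The theorem follows by iteration. The third statement is a single integration
by parts. It uses only that $K$ is holomorphic in $x$, antiholomorphic in $z$
and constant along the fibers of $\pi$, so it treats the directions along
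$M_{red}$ and the directions normal to $Z$ at once. Laplace's method, the
Toeplitz calculus and the approximate kernel all drop out, and the theorem of
\cite{BoG} quoted above is proved along the way. The method gives the expansion
of the measure $\mu_N^G$, and we make no claim about pointwise expansions.

The separate tools are old. Statement (1) uses peak sections in the manner of
Tian \cite{Tia}. Statement (2) uses a weighted Cauchy formula of the type
introduced by Berndtsson and Andersson \cite{BeA}. We take it, with its proof,
from Berman, Berndtsson and Sj\"ostrand \cite{BBS}, whose paper is the closest
to ours in method. Dividing by the derivatives of a phase and integrating by
parts is a classical device, and it underlies the ``negligible amplitudes'' of
\cite{BBS}. What appears to be new is to apply it to the unknown kernel, in all
variables together, so as to pass from (2) to (1).

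In \S\ref{sec:2} we recall the quotient construction and prove what we need
about $\psi$. In \S\ref{sec:3} we define $\Lambda_N$, in \S\ref{sec:4} we prove
(1)--(3), and in \S\ref{sec:5} we deduce the theorem. The appendix proves the
Cauchy formula. Throughout, $C$ and $c$ are positive constants independent of
$N$, and $N$ is large unless we say otherwise.

\section{K\"ahler reduction and the stability function}
\label{sec:2}

\subsection{The quotient}
\label{sec:2.1}
We take as known the standard description of the quotient
(\cite{GuS}, \cite{Sja}), which is needed to define $\psi$. The set $M_{st}$ is
open, $\pi$ is a holomorphic principal $G_\CC$-bundle, and each fiber meets $Z$
in one $G$-orbit. Over $M_{st}$ one has $\LL=\pi^*\LL_{red}$, equivariantly.
The metric of $\LL_{red}$ is induced by that of $\LL|_Z$, and it pre-quantizes
the K\"ahler form $\omega_{red}$. In particular $\psi$ is smooth,
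$G$-invariant and zero on $Z$.

If $v_M$ is the vector field generated by $v\in\fg$, then
$d\langle\Phi,v\rangle=\iota_{v_M}\omega$. The moment map is tied to the action
on $\LL$ by Kostant's formula, which for an invariant section $s$ reads
$\nabla_{v_M}s=\sqrt{-1}\langle\Phi,v\rangle s$.

\subsection{Concavity}
\label{sec:2.2}
The next statement and its proof are those of \cite{GuS} and
\cite[Theorem 3.5]{BGW}.

\begin{proposition}
\label{prop:psi}
The function $\psi$ is negative off $Z$, and the sets $\{\psi\ge-r\}$ are
compact. For $p\in Z$, the function $v\mapsto\psi(\exp(\sqrt{-1}v)\,p)$ on
$\fg$ has a nondegenerate maximum at $0$, and no other critical point.
\end{proposition}

\begin{proof}
Let $s$ be the pull-back of a local holomorphic frame of $\LL_{red}$. It is
holomorphic and invariant, so
$\nabla_{Jv_M}s=\sqrt{-1}\,\nabla_{v_M}s=-\langle\Phi,v\rangle s$. Hence
\[
(Jv_M)\psi=(Jv_M)\log|s|^2=-2\langle\Phi,v\rangle,
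\qquad
(Jv_M)^2\psi=-2|v_M|^2 .
\]
The action on $M_{st}$ is free. So for $v\ne0$ the function
$t\mapsto\psi(\exp(\sqrt{-1}tv)\,p)$ has negative second derivative, and it
vanishes with its first derivative at $t=0$. Since $Z$ is compact, concavity
gives $\psi(\exp(\sqrt{-1}v)\,p)\le-c|v|$ for $|v|\ge1$ and all $p\in Z$. As
$M_{st}=\exp(\sqrt{-1}\fg)\cdot Z$, all the assertions follow.
\end{proof}

Outside any neighborhood $W$ of $Z$ we therefore have $\psi\le-c$, and
\eqref{eqn:int} gives
\begin{equation}
\label{eqn:tail}
\int_{M_{st}}e^{N\psi}\mu\le C,
\qquad
\int_{M_{st}\setminus W}e^{N\psi}\mu=O(N^{-\infty}).
\end{equation}

\subsection{Invariant sections}
\label{sec:2.3}
We also need the theorem of \cite{GuS} that quantization commutes with
reduction, without assuming $M$ compact.

\begin{proposition}
\label{prop:qr}
For $N\ge1$, pulling back by $\pi$ and extending by zero is a bijection from
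$\Gamma_{hol}(\LL_{red}^N)$ onto $\Gamma_{hol}(\LL^N)^G$.
\end{proposition}

\begin{proof}
By \eqref{eqn:psi} and Proposition \ref{prop:psi}, the extension of $\pi^*s$ by
zero is continuous on $M$. Rad\'o's theorem \cite[\S15.1]{Rud} says that a
continuous function which is holomorphic off its zero set is holomorphic. So
the map is well defined, and it is clearly injective. A $G$-invariant
holomorphic section is $G_\CC$-invariant, so on $M_{st}$ it equals some
$\pi^*s$. Since $M$ is connected, it equals the extension of $\pi^*s$
everywhere.
\end{proof}

Thus \eqref{eqn:int} puts $\Gamma_{hol}(\LL^N)^G$ inside $L^2$ for $N\ge N_0$.
Conversely, for large $N$ the sections of the positive bundle $\LL_{red}^N$ have
no common zero, so if their pull-backs lie in $L^2$ then $e^{N\psi}\in L^1$.

Choose $s_1,s_2,\dots\in\Gamma_{hol}(\LL_{red}^N)$ so that the $\pi^*s_j$ form
an orthonormal basis of $\Gamma_{hol}(\LL^N)^G$ for the \emph{upstairs} inner
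product $(\cdot,\cdot)$. Then
\begin{equation}
\label{eqn:trace}
\mu_N^G(f)=\int_{M_{st}}f\sum_j|\pi^*s_j|^2\,\mu .
\end{equation}
This formula defines $\mu_N^G(f)$ for all bounded smooth $f$ on $M_{st}$.

\section{A double integral}
\label{sec:3}

\subsection{Two crude estimates}
\label{sec:3.1}
Since our errors will be exponentially small, we can afford to lose powers of
$N$.

\begin{lemma}
\label{lem:crude}
{\rm(a)} On $M_{red}$ one has $\sum_j|s_j|^2\le CN^{2d}$.

{\rm(b)} For every smooth section $u$ of $\LL_{red}^N$ there is a holomorphic
section $\sigma$ with $\sup|u-\sigma|\le CN^n\sup|\dbar u|$.
\end{lemma}

\begin{proof}
A smooth function on a ball of radius $r$ in $\CC^k$ differs at the center from
its mean by at most $Cr\sup|\dbar u|$, where $u$ is the function. To see this,
apply the Cauchy--Pompeiu formula to the discs through the center, and average.
On a ball of radius $1/N$ the norm of the $N$th power of a fixed local frame
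varies by a bounded factor. So a smooth section $u$ of the $N$th power of a
Hermitian holomorphic line bundle over a $k$-dimensional manifold satisfies
\begin{equation}
\label{eqn:mean}
|u(p)|\le C\bigl(N^k\|u\|_{L^2}+\sup|\dbar u|\bigr),
\end{equation}
uniformly for $p$ in a compact set.

For $p\in Z$, the sum $\sum|s_j(\pi(p))|^2$ is the maximum of $|u(p)|^2$ over
unit vectors $u\in\Gamma_{hol}(\LL^N)^G$. So \eqref{eqn:mean} on $M$ gives (a).

For (b) we use H\"ormander's estimate (\cite{Hor}, \cite[Chapter VIII]{Dem}):
for a positive line bundle on a compact K\"ahler manifold and $N$ large, every
smooth section $u$ of the $N$th power is within $L^2$ distance
$C\|\dbar u\|_{L^2}$ of a holomorphic section $\sigma$. Now apply
\eqref{eqn:mean} to $u-\sigma$ on $M_{red}$.
\end{proof}

\subsection{Local coordinates}
\label{sec:3.2}
Take holomorphic coordinates centered at a point of $M_{red}$, and a
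holomorphic frame $e$ of $\LL_{red}$ with $|e|^2=e^{-\varphi}$. We write
$\varphi_j$, $\varphi_{j\bar k}$, etc.\ for derivatives of $\varphi$, and
identify sections of $\LL^N_{red}$ with functions by means of $e^N$. Multiplying
$e$ by the exponential of a holomorphic quadratic polynomial, we arrange that
$\varphi_{jk}(0)=0$. The real Hessian of $\varphi$ at $0$ is then positive
definite. So on a small ball $U$ about $0$ the function $\varphi$ is uniformly
convex, which means that
\begin{equation}
\label{eqn:convex}
\varphi(z)-\varphi(x)-2\re q(x,z)\ge 2c|z-x|^2,
\qquad
q(x,z)=\sum_j\varphi_j(x)(z_j-x_j).
\end{equation}
On $U$ we have $\mu_{red}=2^n\det(\varphi_{j\bar k})\,dx$, where $dx$ is
Lebesgue measure.

Let $p:U\to Z$ be a smooth section of $Z\to M_{red}$. By the Cartan
decomposition of $G_\CC$, the map
\[
G\times U\times\fg\to\pi^{-1}(U),\qquad
(h,z,\xi)\mapsto h\exp(\sqrt{-1}\xi)\,p(z)
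\]
is a diffeomorphism. Invariant functions thus become functions of $(z,\xi)$,
and integrating them against $\mu$ amounts to integrating against
$w(z,\xi)\,dz\,d\xi$, with $w$ smooth and positive. The set $Z$ becomes
$\{\xi=0\}$. By Proposition \ref{prop:psi}, $\psi(z,\xi)=O(|\xi|^2)$ and the
Hessian $\psi_{\xi\xi}(z,0)$ is negative definite.

\subsection{The integral}
\label{sec:3.3}
For $x,z\in U$ and $\xi\in\fg$ put
\begin{gather*}
K(x,z)=\sum_js_j(x)\overline{s_j(z)},\qquad
S=q(x,z)-\varphi(z)+\psi(z,\xi),\\
\rho=2^n\det(\varphi_{j\bar k}(x))\,w(z,\xi).
\end{gather*}
Of these only $K$ depends on $N$. By Lemma \ref{lem:crude}(a) and the
Cauchy--Schwarz inequality,
$|K(x,z)|\le CN^{2d}e^{N(\varphi(x)+\varphi(z))/2}$. With \eqref{eqn:convex}
this gives
\begin{equation}
\label{eqn:decay}
|Ke^{NS}|\le CN^{2d}\,e^{-cN|z-x|^2+N\psi(z,\xi)} .
\end{equation}

Let $B_r$ be the ball of radius $r$ about $0$. Take $\delta>0$ with
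$\overline{B_{4\delta}}\subset U$; one more smallness condition will be imposed
in \S\ref{sec:4.3}. An \emph{amplitude} is a smooth function $a(x,z,\xi)$,
independent of $N$, on
\[
\Omega=\{|x|<3\delta,\ |z-x|<\delta,\ |\xi|<\delta\},
\]
which vanishes for $|x|>2\delta$. Let $\chi=\chi_1(z-x)\chi_2(\xi)$, where
$\chi_1$ and $\chi_2$ are smooth, take values in $[0,1]$, equal $1$ near $0$,
and have compact support in the balls of radius $\delta$. Define
\begin{equation}
\label{eqn:Lambda}
\Lambda_N(a)=\int_\Omega\chi\,a\,K\,e^{NS}\rho\;dx\,dz\,d\xi .
\end{equation}
The integrand has compact support, so \eqref{eqn:decay} gives
\begin{equation}
\label{eqn:apriori}
\Lambda_N(a)=O(N^{2d}).
\end{equation}

\section{Three ways to integrate}
\label{sec:4}

\subsection{Integrating upstairs first}
\label{sec:4.1}

\begin{lemma}
\label{lem:up}
If an amplitude $g$ depends only on $x$, then
\[
\Lambda_N(g)=\int g\,\mu_{red}+O(N^{-\infty}).
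\]
\end{lemma}

\begin{proof}
All estimates below are uniform for $|x|\le2\delta$. Let $u_x$ be the smooth
section of $\LL_{red}^N$ given by the function
\[
u_x(z)=\chi_1(z-x)\,e^{Nq(x,z)+N\varphi(x)/2}.
\]
The integral of $\chi Ke^{NS}w$ over $(z,\xi)$ is $\ell_x(\chi_2\,\pi^*u_x)$,
where $\ell_x$ is the linear functional
\[
\ell_x(u)=e^{-N\varphi(x)/2}\sum_js_j(x)\,(u,\pi^*s_j),
\qquad u\in L^2(\LL^N,\mu).
\]
So it suffices to show that $\ell_x(\chi_2\,\pi^*u_x)=1+O(N^{-\infty})$.

By \eqref{eqn:convex}, the pointwise norm of $u_x$ is at most $1$. Since $q$ is
holomorphic in $z$, \eqref{eqn:convex} also gives
$\sup|\dbar u_x|=O(N^{-\infty})$. Lemma \ref{lem:crude}(b) provides a
holomorphic section $\sigma_x$ with $\sup|u_x-\sigma_x|=O(N^{-\infty})$. By
\eqref{eqn:psi} and \eqref{eqn:tail},
\[
\|\pi^*\sigma_x-\chi_2\,\pi^*u_x\|
\le\|\pi^*(\sigma_x-u_x)\|+\|(1-\chi_2)\,\pi^*u_x\|=O(N^{-\infty}).
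\]
The norm of $\ell_x$ is $O(N^d)$ by Lemma \ref{lem:crude}(a), so we may replace
$\chi_2\,\pi^*u_x$ by $\pi^*\sigma_x$. This section lies in the span of the
$\pi^*s_j$, and therefore
\[
\ell_x(\pi^*\sigma_x)=e^{-N\varphi(x)/2}\sigma_x(x)
=e^{-N\varphi(x)/2}u_x(x)+O(N^{-\infty})=1+O(N^{-\infty}).\qedhere
\]
\end{proof}

\subsection{Integrating downstairs first}
\label{sec:4.2}
Let $f$ be a bounded smooth invariant function on $M_{st}$ that vanishes outside
$\pi^{-1}(B_\delta)$. Then $f(z,\xi)$ is an amplitude.

\begin{lemma}
\label{lem:down}
$\Lambda_N(f)=(2\pi/N)^n\,\mu_N^G(f)+O(N^{-\infty})$.
\end{lemma}

\begin{proof}
Fix $z\in B_\delta$ and apply Lemma A of the appendix to the holomorphic
function $x\mapsto K(x,z)$, with the cutoff $\chi_1(z-x)$. Multiply the result
by $2^ne^{-N\varphi(z)+N\psi}$. The error is then bounded by a constant times
the supremum of $|Ke^{NS}|$ over a set on which $|z-x|$ is bounded below. By
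\eqref{eqn:decay}, uniformly in $(z,\xi)$,
\[
\int\chi_1(z-x)\,Ke^{NS}\,\mu_{red}(x)
=\Bigl(\frac{2\pi}N\Bigr)^nK(z,z)\,e^{-N\varphi(z)+N\psi}+O(N^{-\infty}).
\]
Now $K(z,z)e^{-N\varphi(z)+N\psi}=\sum|\pi^*s_j|^2$. Integrating against
$\chi_2fw\,dz\,d\xi$ and using \eqref{eqn:trace}, we get the lemma with
$\mu_N^G(\chi_2f)$ in place of $\mu_N^G(f)$. These two differ by
$O(N^{-\infty})$, by Lemma \ref{lem:crude}(a) and \eqref{eqn:tail}.
\end{proof}

\subsection{Integrating by parts}
\label{sec:4.3}
In the coordinates $(x,z,\xi)$, consider the $2n+m$ constant vector fields
\[
Y=\Bigl(\frac\partial{\partial\bar x},\ \frac\partial{\partial z},\
\frac\partial{\partial\xi}\Bigr).
\]
\emph{Each of them annihilates $K$.} Put $\tau=z-x$, and consider also the
$2n+m$ functions $t=(\tau,\bar\tau,\xi)$. Writing a smooth function $a$ on
$\Omega$ in terms of $(x,t)$, we have Hadamard's formula
\begin{equation}
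\label{eqn:hadamard}
a-a|_{t=0}=\sum_kt_k\,H_ka,
\qquad
H_ka(x,t)=\int_0^1\frac{\partial a}{\partial t_k}(x,rt)\,dr .
\end{equation}
The derivatives of the phase are
\begin{align*}
\frac{\partial S}{\partial\bar x_k}&=\sum_j\varphi_{j\bar k}(x)\,\tau_j,\\
\frac{\partial S}{\partial z_j}
&=\varphi_j(x)-\varphi_j(z)+\frac{\partial\psi}{\partial z_j}
=-\sum_k\bigl(\varphi_{jk}(x)\,\tau_k+\varphi_{j\bar k}(x)\,\bar\tau_k\bigr)
+O(|t|^2),\\
\frac{\partial S}{\partial\xi}&=\psi_{\xi\xi}(x,0)\,\xi+O(|t|^2).
\end{align*}
They vanish at $t=0$, so $Y_iS=\sum_kA_{ik}t_k$ with $A_{ik}=H_k(Y_iS)$. At
$t=0$ the matrix $A$ is block triangular. Its diagonal blocks are the transpose
of $(\varphi_{j\bar k})$, the negative of $(\varphi_{j\bar k})$, and
$\psi_{\xi\xi}$, all of which are invertible. We choose $\delta$ so small that
$A$ is invertible on $\Omega$. Then \eqref{eqn:hadamard} becomes
\begin{equation}
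\label{eqn:division}
a-a|_{t=0}=\sum_ib_i\,Y_iS,
\qquad
b_i=\sum_k(H_ka)\,(A^{-1})_{ki},
\end{equation}
and we define
\begin{equation}
\label{eqn:D}
Da=-\frac1\rho\sum_iY_i(\rho\,b_i).
\end{equation}
The operators $H_k$ act at fixed $x$, so $D$ maps amplitudes to amplitudes.

\begin{lemma}
\label{lem:parts}
For every amplitude $a$,
\[
\Lambda_N(a)=\Lambda_N(a|_{t=0})+N^{-1}\Lambda_N(Da)+O(N^{-\infty}).
\]
\end{lemma}

\begin{proof}
Since $Y_iK=0$, we have $(Y_iS)Ke^{NS}=N^{-1}Y_i(Ke^{NS})$. Hence, by
\eqref{eqn:division},
\[
\Lambda_N(a-a|_{t=0})
=-\frac1N\sum_i\int_\Omega Y_i(\chi\rho\,b_i)\,Ke^{NS}\,dx\,dz\,d\xi .
\]
The terms in which $\chi$ is not differentiated add up to
$N^{-1}\Lambda_N(Da)$. The others are supported in a compact set where $t\ne0$,
so they are $O(N^{-\infty})$ by \eqref{eqn:decay}.
\end{proof}

\section{Asymptotics of the invariant density of states}
\label{sec:5}

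\subsection{The expansion}
\label{sec:5.1}
We now prove \eqref{eqn:main}. First let $f$ be as in \S\ref{sec:4.2}. Apply
Lemma \ref{lem:down}, then Lemma \ref{lem:parts} $k$ times, and evaluate each
term $\Lambda_N((D^jf)|_{t=0})$ by Lemma \ref{lem:up}. This gives
\[
\Bigl(\frac{2\pi}N\Bigr)^n\mu_N^G(f)
=\sum_{j<k}N^{-j}\int(D^jf)|_{t=0}\;\mu_{red}
+N^{-k}\Lambda_N(D^kf)+O(N^{-\infty}).
\]
By \eqref{eqn:apriori} the remainder is $O(N^{2d-k})$. Since $k$ is arbitrary,
this is a complete asymptotic expansion.

For general $f$, cover $M_{red}$ by finitely many balls $B_\delta$ of the kind
above. Let $\{\eta_\alpha\}$ be a subordinate partition of unity and $D_\alpha$
the corresponding operators \eqref{eqn:D}. Summing over $\alpha$, we obtain
\eqref{eqn:main} with
\begin{equation}
\label{eqn:P}
P_jf=\sum_\alpha\bigl(D_\alpha^j(f\,\pi^*\eta_\alpha)\bigr)\big|_{t=0}.
\end{equation}
Clearly $P_0f=f_0$. By \eqref{eqn:hadamard}--\eqref{eqn:D}, the $l$-jet of $Da$
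at a point $(x,0)$ is a linear function of the $(l+2)$-jet of $a$ at that
point, with coefficients smooth in $x$. So $P_j$ is a differential operator of
order at most $2j$ followed by restriction to $Z$.

\subsection{Upstairs and downstairs coefficients}
\label{sec:5.2}
What we have proved applies to $M_{red}$ with the trivial group and the volume
form $\nu$. It gives the expansion of $\mu_N^{red}$, with
\[
a_j^{red}(g)=\frac1{(2\pi)^n}\int_{M_{red}}(P_j^{red}g)\,\mu_{red},
\]
where $P_j^{red}$ is a differential operator of order at most $2j$ and
$P_0^{red}$ is the identity. Define recursively
\[
R_0=P_0,\qquad R_j=P_j-\sum_{i=1}^jP_i^{red}R_{j-i}.
\]
Then $R_j$ has order at most $2j$, and $P_j=\sum_{i=0}^jP_i^{red}R_{j-i}$.
Integrating this identity gives \eqref{eqn:updown} and completes the proof of
Theorem \ref{thm:main}.\qed

\begin{remark}
Since $\mu$ and the density $\sum|\pi^*s_j|^2$ are invariant, $\mu_N^G(f)$ does
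not change when $f$ is averaged over $G$. So the expansion holds for every
bounded smooth $f$, with $P_j$ applied to its average.
\end{remark}

\begin{remark}
The volume form $\mu$ enters \eqref{eqn:P} only through the factor $\rho$ in
\eqref{eqn:D}. This is why the leading coefficient involves neither $\mu$ nor
the volumes of the orbits.
\end{remark}

\section*{Appendix}

For completeness we prove the weighted Cauchy formula used in Lemma
\ref{lem:down}. The statement and the argument are a special case of
\cite[Proposition 2.1]{BBS}.

\begin{lemmaa}
Let $\varphi$ be smooth and $u$ holomorphic on a ball $U\subset\CC^n$, let
$z\in U$, and put $q(x)=\sum\varphi_j(x)(z_j-x_j)$. Let
$\kappa\in C_c^\infty(U)$ equal $1$ for $|x-z|\le\epsilon$. Then for $N\ge1$,
\[
\Bigl|\int\kappa\,u\,e^{Nq}\det(\varphi_{j\bar k})\,dx
-\Bigl(\frac\pi N\Bigr)^nu(z)\Bigr|
\le C\sup_{\supp d\kappa}|u\,e^{Nq}|,
\]
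where $C$ depends only on $U$, $\epsilon$, and bounds for $d\kappa$ and for
$\varphi_{j\bar k}$ on $\supp\kappa$.
\end{lemmaa}

\begin{proof}
For $r\ge0$ put $\theta_j=\varphi_j(x)+r(\bar x_j-\bar z_j)$ and
\[
E=e^{N\theta\cdot(z-x)}=e^{Nq-Nr|x-z|^2},\qquad
\Delta=\det\Bigl(\frac{\partial\theta_j}{\partial\bar x_k}\Bigr)
=\det(\varphi_{j\bar k}+r\delta_{jk}).
\]
The cofactors $\Delta_{jk}$ of this Jacobian matrix satisfy the identities of
Cramer and Piola,
\[
\sum_k\Delta_{jk}\frac{\partial\theta_l}{\partial\bar x_k}=\delta_{jl}\Delta,
\qquad
\sum_k\frac{\partial\Delta_{jk}}{\partial\bar x_k}=0 .
\]
Consequently
\[
\frac\partial{\partial r}(E\Delta)
=\Bigl(\sum_j\Delta_{jj}-N|x-z|^2\Delta\Bigr)E
=\sum_{j,k}\frac\partial{\partial\bar x_k}
\bigl((\bar x_j-\bar z_j)\,\Delta_{jk}\,E\bigr).
\]
Let $I(r)=\int\kappa uE\Delta\,dx$, so that $I(0)$ is the integral in the lemma.
When we integrate by parts in $I'(r)$, the derivative falls only on $\kappa$,
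because $u$ is holomorphic. Hence
\[
|I'(r)|\le C(1+r)^{n-1}e^{-\epsilon^2r}\sup_{\supp d\kappa}|u\,e^{Nq}|.
\]
As $r\to\infty$ with $N$ fixed, $r^{-n}\Delta\to1$ uniformly on $\supp\kappa$,
and $r^ne^{-Nr|x-z|^2}$ tends to $(\pi/N)^n$ times the Dirac mass at $z$. So
$I(r)\to(\pi/N)^nu(z)$, and the lemma follows by integrating $I'$ over
$[0,\infty)$.
\end{proof}

\end{document}
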